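# A short construction of martingale solutions to the stochastic thin-film equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Dareiotis, Gess, Gnann and Grün on non-negative martingale solutions to the stochastic thin-film equation with mobility $u^n$ and nonlinear Stratonovich noise. The proof uses one finite-dimensional approximation, which stays positive without any regularization, and one passage to the limit. It covers $8/3\le n<5$, which contains the original range $8/3\le n<4$, under weaker moment assumptions.

## 1. Introduction

Let $\mathbb T=\mathbb R/L\mathbb Z$, $Q_T=[0,T]\times\mathbb T$ and $F(r)=r^{n/2}$. We consider
$$
du=-\partial_x(u^n\partial_x^3u)\,dt+\sum_{k\in\mathbb Z}\partial_x\big(\sigma_kF(u)\big)\circ d\beta_k .
\tag{1}
$$
The $\beta_k$ are independent Brownian motions, and we assume
$$
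\sum_k s_k^2<\infty,\qquad s_k:=\|\sigma_k\|_{W^{2,\infty}(\mathbb T)} .
\tag{2}
$$
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb T)$. The *entropy* of a function $u\ge0$ is
$$
S(u)=\int_{\mathbb T}G(u)\,dx,\qquad G(r)=\frac{r^{2-n}}{(n-1)(n-2)},\quad G(0)=\infty .
$$

We use the solution concept of [4, Definition 2.1]. A *non-negative martingale solution* with initial datum $u_0$ consists of a filtered probability space satisfying the usual conditions, independent Brownian motions $\beta_k$ for its filtration, and an adapted, weakly continuous $H^1(\mathbb T)$-valued process $u\ge0$, such that $u(0)$ has the law of $u_0$ and the following hold.

1. $\mathbb E\sup_t\|u(t)\|_{H^1}^2<\infty$.
2. For almost every $(\omega,t)$ the weak derivative $\partial_x^3u$ exists on $\{u(t)>0\}$, and $\mathbb E\|1_{\{u>0\}}u^{n/2}\partial_x^3u\|^2_{L^2(Q_T)}<\infty$.
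3. For each $\varphi\in C^\infty(\mathbb T)$, almost surely, for all $t\in[0,T]$,
$$
\langle u(t)-u(0),\varphi\rangle=-\int_0^t\langle\Phi,\varphi'\rangle\,ds-\sum_k\int_0^t\langle\sigma_kF(u),\varphi'\rangle\,d\beta_k,
\tag{3}
$$
where
$$
\Phi=-1_{\{u>0\}}u^n\partial_x^3u+\tfrac12\sum_k\sigma_kF'(u)\,\partial_x(\sigma_kF(u)).
$$

**Theorem.** *Assume (2), and let*
$$
\tfrac83\le n<5,\qquad p\ge2,\qquad q\ge q_n:=\frac{n+4}{4(5-n)} .
$$
*Let $u_0\ge0$ be an $H^1(\mathbb T)$-valued random variable, with spatial mean $A$, such that*
$$
\mathcal K:=\mathbb E\big[1+A^{2pq}+S(u_0)^{pq}+\|\partial_xu_0\|^p\big]<\infty .
$$
*Then (1) has a non-negative martingale solution with initial datum $u_0$ which satisfies*
$$
\mathbb E\Big[\sup_t\|\partial_xu\|^p+\sup_tS(u)^{pq}+\|1_{\{u>0\}}u^{n/2}\partial_x^3u\|_{L^2(Q_T)}^p+\|\partial_x^2u\|_{L^2(Q_T)}^{2pq}\Big]\le C\mathcal K
\tag{4}
$$
*and*
$$
\mathbb E\|u\|_{C^{\gamma/4,\gamma}(Q_T)}^{p/2}\le C_\gamma\,\mathcal K\qquad\text{for all }\gamma\in(0,\tfrac12).
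\tag{5}
$$
*Here $\gamma/4$ is the Hölder exponent in time and $\gamma$ the exponent in space. The constant $C$ depends only on $n,p,q,\sigma,L,T$, and $C_\gamma$ depends also on $\gamma$.*

### Previous results

Dareiotis, Gess, Gnann and Grün [4, Theorem 2.2] proved existence and (4) for
$$
\tfrac83\le n<4,\qquad p>n+2,\qquad q>1,\qquad q\ge\max\Big\{\frac1{4-n},\frac{n-2}{2n-5}\Big\},
$$
with trigonometric $\sigma_k$ satisfying (2). They obtained moments of the Hölder norms of every order below $2p/(n+2)$. Our theorem contains theirs: we have $2p/(n+2)<p/2$, and for $n<4$ the inequality $q_n\le1/(4-n)$ is equivalent to $(n-2)^2\ge0$.

The proof in [4] has three layers of approximation: a Galerkin projection, a cut-off of the noise, and a regularized mobility. Each is removed by its own passage to the limit. The approximate solutions need not be non-negative. The energy estimate rests on an exact expansion of the Itô terms, followed by separate estimates in several ranges of $n$.

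The case $n=2$, where the noise is linear, is due to Gess and Gnann [7]. Sauerbrey [16] treated $2<n<3$, assuming only finite logarithmic entropy, by adding a fourth layer to the construction of [4]. Data without full support are treated in [5], which builds on [4].

With a repulsive interface potential, solutions were constructed by finite elements by Fischer and Grün [6] for $n=2$, and by Grün and Klein [12] for $2<n<3$ with an additional second-order term. In these schemes the potential controls the ratio of neighbouring nodal values. Agresti and Sauerbrey [1] proved global well-posedness with such a potential for $0\le n<6$, using stochastic maximal regularity. We know of no earlier global existence result for (1) itself with $n\ge4$.

### What is new

The main contribution is the proof, which rests on two observations.

First, there is a finite-difference version of (1), in Stratonovich form, whose drift and noise both obey an exact chain rule for the entropy. The entropy then keeps the scheme positive. No cut-off, regularized mobility, potential, or bound on neighbouring ratios is needed.

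Second, for positive functions the energy estimate needs no cancellation between the Itô terms. The classical inequality $\int u^{-2}u_x^4\le9\int u_{xx}^2$ bounds each of them by $C\|u\|_\infty^{n-2}\|u\|_{H^2}^2$, and the entropy already controls $u$ in $L^2(0,T;H^2)$. Lemma 1 shows that a version of this inequality holds for every positive grid function.

Several ingredients are borrowed. The energy–entropy method goes back to Bernis and Friedman [2], and its use for (1) to [4]. The discrete mobility is that of Grün–Rumpf [13] and Zhornitskaya–Bertozzi [18]. Our noise coefficient is Tadmor's entropy-conservative flux [17] for the entropy $G$. The discrete entropy was used to prove positivity of a scheme with space-time white noise in [8]; see also [9]. The proof of Lemma 1 is a discrete form of the Landau–Glaeser argument [10], with a maximal function as in [15].

We use only textbook results:

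- local well-posedness of finite-dimensional SDEs with smooth coefficients, and Itô's formula for them;
- the Burkholder–Davis–Gundy (BDG) inequality and Kolmogorov's continuity criterion [3, 14];
- the Prokhorov and Skorokhod theorems on Polish spaces [14];
- the $L^2$ bound for the Hardy–Littlewood maximal function [11].

## 2. The scheme

Let $h=L/N$. We identify an $N$-periodic sequence $(z_i)$ with the step function equal to $z_i$ on $[ih,(i+1)h)$, and call it a grid function. For any function on $\mathbb T$ put
$$
z^\pm=z(\cdot\pm h),\qquad Dz=\frac{z^+-z}h,\qquad D^-z=\frac{z-z^-}h,\qquad \Delta=DD^- .
$$
Then $\langle D^-y,z\rangle=-\langle y,Dz\rangle$. The piecewise linear interpolant of a grid function $z$ has derivative $Dz$. It has the same mean and extrema as $z$, and its $L^2$ norm is at most $\|z\|$.

We write $\bar z$ for the grid function of cell averages of $z$. Averaging commutes with $D$, so $\bar\sigma_k$, $D\bar\sigma_k$ and $\Delta\bar\sigma_k$ are bounded by $s_k$. Constants implied by $\lesssim$ never depend on $N$, $k$ or the initial datum.

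For $a,b>0$ define
$$
m(a,b)=\frac{b-a}{\int_a^br^{-n}\,dr},\qquad f(a,b)=\frac{\int_a^br^{-n/2}\,dr}{\int_a^br^{-n}\,dr},
$$
with $m(a,a)=a^n$ and $f(a,a)=F(a)$. As quotients of averages over the interval between $a$ and $b$, these functions are smooth and symmetric on $(0,\infty)^2$. The value $m(a,b)$ lies between $a^n$ and $b^n$, and $f^2\le m$ by Cauchy–Schwarz.

The function $f$ is homogeneous of degree $n/2>1$, and
$$
f(t,1)=\frac{2(n-1)}{n-2}\cdot\frac{t^{n/2}-t^{n-1}}{1-t^{n-1}}\qquad(0<t<1).
$$
This expression is $C^1$ up to $t=0$. Hence $f$ and its partial derivatives $f_1,f_2$ extend continuously to $[0,\infty)^2$, and
$$
f\lesssim\min(a,b)^{n/2},\qquad |f_1|+|f_2|\lesssim\max(a,b)^{n/2-1},\qquad f_1(a,a)=f_2(a,a)=\tfrac12F'(a).
\tag{6}
$$

For a positive grid function $u$, the symbols $m,f,f_1,f_2$ denote these functions evaluated at $(u,u^+)$. Let $H(r)=r^{1-n/2}/(1-n/2)$. The definitions are chosen so that
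$$
m\,DG'(u)=Du,\qquad f\,DG'(u)=DH(u).
\tag{7}
$$

Our approximation is the following SDE on $(0,\infty)^N$:
$$
du=-D^-(m\,D\Delta u)\,dt+\sum_{|k|\le N}X_k\circ d\beta_k,\qquad X_k:=D^-(\bar\sigma_kf),\qquad u(0)=\bar u_0 .
\tag{8}
$$
It conserves the mean $A$. All sums in discrete formulas run over $|k|\le N$.

Let $\nabla_k$ denote differentiation along the vector field $u\mapsto X_k(u)$, and put
$$
Y_k:=\nabla_kf=f_1X_k+f_2X_k^+,\qquad J:=\sqrt m\,D\Delta u .
$$
Since $\nabla_kX_k=D^-(\bar\sigma_kY_k)$, the Itô form of (8) is
$$
du=D^-\Phi^N\,dt+\sum_kD^-(\bar\sigma_kf)\,d\beta_k,\qquad \Phi^N:=-\sqrt m\,J+\tfrac12\sum_k\bar\sigma_kY_k .
\tag{9}
$$
For smooth $\Psi:(0,\infty)^N\to\mathbb R$, Itô's formula reads $d\Psi=\mathcal L\Psi\,dt+\sum_k\nabla_k\Psi\,d\beta_k$, where
$$
\mathcal L\Psi=-\Psi'(u)\big[D^-(mD\Delta u)\big]+\tfrac12\sum_k\nabla_k^2\Psi .
$$

## 3. Inequalities for positive grid functions

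In this section $u$ is any positive grid function, with mean $A$ and maximum $U$. Define its local height and local slope by
$$
w_i=\max_{|l|\le2}u_{i+l},\qquad d_i=\frac1h\Big(w_i-\min_{|l|\le2}u_{i+l}\Big).
$$
The oscillation of a grid function $z$ is at most $\int|Dz|$, and $d$ is bounded by a sum of four translates of $|Du|$. Therefore
$$
U+\|w\|+\|d\|\lesssim A+\|Du\|\lesssim R:=A+\|\Delta u\| .
\tag{10}
$$

**Lemma 1.** $\|d^2/w\|\lesssim\|\Delta u\|$.

*Proof.* Put $y=u+u^+$. The function $d^2/w$ is bounded by a constant times a sum of four translates of $(Du)^2/y$. By the maximal inequality it suffices to prove
$$
\frac{(Du_i)^2}{y_i}\le9M_i,\qquad M_i:=\sup_{j\ge1}\frac1j\sum_{|l|<j}|\Delta u_{i+l}| .
$$
Summing second differences twice gives, for every $j\in\mathbb Z$,
$$
0<u_{i+j}\le u_i+jh\,Du_i+(jh)^2M_i .
$$
We may assume $Du_i\ne0$. Since $h|Du_i|\le y_i$, there is an integer $j$ with $-3y_i\le jh\,Du_i\le-2y_i$. For this $j$ we obtain $0<-y_i+9y_i^2M_i/(Du_i)^2$. ∎

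**Lemma 2.** *The following bounds hold:*
$$
|X_k|\lesssim s_k\,u^{n/2}(1+d/w),
\tag{11}
$$
$$
\|X_k\|\lesssim s_kU^{n/2-1}(A+\|Du\|),\qquad \|Y_k\|\lesssim s_kU^{n-2}(A+\|Du\|),
\tag{12}
$$
$$
\|DX_k\|\lesssim s_kU^{n/2-1}R,\qquad \|DY_k\|\lesssim s_kU^{n-2}R .
\tag{13}
$$

*Proof.* Let $g$ be one of $f,f_1,f_2$, and let $\kappa$ be its degree of homogeneity. For $0<a,b\le c$ and $\xi=(a-c,b-c)$ we have
$$
|g(a,b)-g(c,c)|\lesssim c^{\kappa-1}|\xi|,\qquad |g(a,b)-g(c,c)-g'(c,c)\xi|\lesssim c^{\kappa-2}|\xi|^2 .
$$
Indeed, by scaling we may take $c=1$. For $|\xi|\le\frac12$ the bounds follow from Taylor's theorem. Otherwise they hold because $g$ is bounded on $[0,1]^2$.

Apply them with $c=w_i$ and $(a,b)=(u_j,u_{j+1})$ for $j=i-1,i,i+1$. Then $|\xi|\le2hd_i$, and taking differences gives
$$
|Dg|+|D^-g|\lesssim w^{\kappa-1}d,\qquad |\Delta g|\lesssim w^{\kappa-1}\big(|\Delta u|+|\Delta u^+|+d^2/w\big).
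\tag{14}
$$

We have $|X_k|\le s_k(f^-+|D^-f|)$, and $f+f^-\lesssim u^{n/2}$ by (6). Where $hd\le w/2$ we have $u\ge w/2$, so (14) gives $|D^-f|\lesssim u^{n/2}d/w$. Elsewhere $|D^-f|\lesssim u^{n/2}/h\le2u^{n/2}d/w$. This proves (11). In particular $|X_k|\lesssim s_kw^{n/2-1}(w+d)$, and (12) follows from (6) and (10).

For (13) use the product rules
$$
DX_k=\bar\sigma_k\Delta f+(D\bar\sigma_k)Df+(D^-\bar\sigma_k)D^-f+(\Delta\bar\sigma_k)f,
$$
$$
D^-Y_k=f_1^-D^-X_k+f_2\,DX_k+X_k\,D^-(f_1+f_2).
$$
By (6), (11) and (14), they give
$$
|DX_k|\lesssim s_kw^{n/2-1}\big(w+d+d^2/w+|\Delta u|+|\Delta u^+|\big),
$$
$$
|D^-Y_k|\lesssim w^{n/2-1}\big(|D^-X_k|+|DX_k|\big)+s_kw^{n-2}(d+d^2/w).
$$
Now apply (10) and Lemma 1. ∎

Let $E(u)=\frac12\|Du\|^2$ be the discrete energy.

**Lemma 3.** *There is a constant $C_0$, independent of $N$ and $u$, such that*
$$
\mathcal LS\le-\tfrac12\|\Delta u\|^2+C_0(1+S),\qquad \sum_k|\nabla_kS|^2\le C_0S,
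\tag{15}
$$
$$
\mathcal LE\le-\|J\|^2+C_0U^{n-2}R^2,\qquad \sum_k|\nabla_kE|^2\le C_0\|J\|^2 .
\tag{16}
$$

*Proof. Entropy.* By (7), the first term of $\mathcal LS$ is
$$
\langle DG'(u),mD\Delta u\rangle=\langle Du,D\Delta u\rangle=-\|\Delta u\|^2 .
$$
Again by (7),
$$
\nabla_kS=-\langle DG'(u),\bar\sigma_kf\rangle=\langle D^-\bar\sigma_k,H(u)\rangle .
$$
As $H^2$ is a constant multiple of $G$, this gives $|\nabla_kS|^2\lesssim s_k^2S$. Differentiating once more and using (11),
$$
\nabla_k^2S=\langle D^-\bar\sigma_k,u^{-n/2}X_k\rangle\lesssim s_k^2\int_{\mathbb T}(1+d/w)\,dx .
$$
Young's inequality gives, for every $\delta>0$,
$$
d/w=(d^2/w)^{1/2}w^{-1/2}\le\delta\,(d^2/w)^2+C_\delta w^{-2/3}.
$$
Since $n\ge8/3$, we have $w^{-2/3}\le u^{-2/3}\le1+u^{2-n}$. Lemma 1 and a small choice of $\delta$ now yield (15).

*Energy.* We have $E'(u)[z]=-\langle\Delta u,z\rangle$. Thus the first term of $\mathcal LE$ is $-\|J\|^2$. Since $f\le\sqrt m$,
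$$
|\nabla_kE|=|\langle D\Delta u,\bar\sigma_kf\rangle|\lesssim s_k\|J\| .
$$
Finally, by (10), (12) and (13),
$$
\nabla_k^2E=\|DX_k\|^2-\langle\Delta u,D^-(\bar\sigma_kY_k)\rangle\lesssim s_k^2U^{n-2}R^2 .
$$
This proves (16). ∎

## 4. Uniform estimates

We first take deterministic initial data, so that moments of all orders are available. Write $|\xi|_r=(\mathbb E|\xi|^r)^{1/r}$. Note that $q_n\ge n/4>1/2$, where the first inequality is again $(n-2)^2\ge0$.

**Proposition 4.** *Let $0\le u_0\in H^1(\mathbb T)$ be deterministic, with $S(u_0)<\infty$. Put*
$$
\Lambda_0=1+A^2+S(u_0),\qquad K=\|\partial_xu_0\|+\Lambda_0^q .
$$
*Then (8) has a unique positive solution $u$ on $[0,T]$. Let $v$ be its piecewise linear interpolant in space, and set*
$$
\Lambda=1+A^2+\sup_tS(u)+\|\Delta u\|_{L^2(Q_T)}^2,\qquad V=1+A+\sup_t\|Du\|+\|J\|_{L^2(Q_T)} .
$$
*For all $r\in[1,\infty)$ and $\gamma\in(0,\frac12)$, with constants that may depend on $r$ and $\gamma$,*
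$$
|\Lambda|_r\lesssim\Lambda_0,\qquad |V|_r\lesssim K,\qquad \big|\,\|v\|_{C^{\gamma/4,\gamma}(Q_T)}\big|_r\lesssim K^2 .
\tag{17}
$$

*Proof.* By Jensen's inequality, $S(\bar u_0)\le S(u_0)$ and $\|D\bar u_0\|\le\|\partial_xu_0\|$. In particular $\bar u_0>0$. The positive grid functions with mean $A$ and entropy at most $\ell$ form a compact subset of $(0,\infty)^N$. So, for $\ell>S(u_0)$, the unique local solution exists up to
$$
\tau_\ell=T\wedge\inf\{t:S(u(t))\ge\ell\},
$$
and every continuous function of it is bounded up to that time.

We use the following observation twice. Let $Z\ge0$ be a bounded process on $[0,\tau_\ell]$, with supremum $Z^*$. Suppose that $Z_t\le B+\mathcal M_t$, where $B$ is a random variable and $\mathcal M$ is a continuous martingale starting at $0$ with quadratic variation $\lesssim Z^*$. The BDG inequality gives $|Z^*|_r\le|B|_r+C|Z^*|_r^{1/2}$, and hence
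$$
|Z^*|_r\le2|B|_r+C .
\tag{18}
$$

*Entropy.* By (15) and Itô's formula, (18) applies to
$$
Z_t=e^{-C_0t}\big(1+S(u(t))\big)+\tfrac12\int_0^te^{-C_0s}\|\Delta u\|^2ds,\qquad B=1+S(u_0).
$$
The resulting bound does not depend on $\ell$. Hence $\mathbb P(\tau_\ell<T)\to0$, the solution exists on $[0,T]$, and $|\Lambda|_r\lesssim\Lambda_0$.

*Energy.* Integrate $\partial_x(v^{3/2})$ from a minimum point of $v$ to a maximum point. By Cauchy–Schwarz,
$$
U^{3/2}\le A^{3/2}+\tfrac32(LA)^{1/2}\|Du\|,\qquad\text{so}\qquad U\lesssim A+(AE)^{1/3}.
$$
Now let $Z_t=E(u(t))+\int_0^t\|J\|^2ds$. Since $A\le\Lambda^{1/2}$ and $\int_0^TR^2dt\lesssim\Lambda$,
$$
C_0\int_0^{\tau_\ell}U^{n-2}R^2\,dt\le C\Lambda^{n/2}+C\Lambda^{(n+4)/6}(Z^*)^{(n-2)/3}\le\tfrac14Z^*+C\Lambda^{2q}.
$$
The last step is Young's inequality. It uses $n<5$, together with $\frac{n+4}6\cdot\frac3{5-n}=2q_n$ and $n/2\le2q_n\le2q$.

By (16), we may apply (18) with $B=E(\bar u_0)+\frac14Z^*+C\Lambda^{2q}$. Absorbing $|Z^*|_r$ gives $|Z^*|_r\lesssim K^2$. Letting $\ell\to\infty$ and using $1+A\le2K$, we obtain $|V|_r\lesssim K$.

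*Hölder continuity.* We have $\sup_t\|v(t)\|_{C^{1/2}(\mathbb T)}\lesssim V$. For $s<t$, equation (9) gives
$$
z:=u(t)-u(s)=D^-\Gamma,\qquad \Gamma=\int_s^t\Phi^N\,dt'+\sum_k\int_s^t\bar\sigma_kf\,d\beta_k .
$$
By (10) and (12),
$$
\|\Phi^N\|_{L^2(Q_T)}\lesssim V^{n/2+1}+V^{n-1}\lesssim V^4,\qquad \|\bar\sigma_kf\|\lesssim s_kV^4 .
$$
Cauchy–Schwarz and the BDG inequality in $L^2(\mathbb T)$ therefore give $\big|\|\Gamma\|\big|_r\lesssim K^4|t-s|^{1/2}$.

The interpolant of $z$ has mean zero and thus vanishes somewhere, so $\|z\|_\infty^2\le2\|z\|\|Dz\|$. Also $\|z\|^2=-\langle Dz,\Gamma\rangle\le\|Dz\|\|\Gamma\|$. Hence $\|z\|_\infty\lesssim V^{3/4}\|\Gamma\|^{1/4}$, and
$$
\big|\,\|v(t)-v(s)\|_\infty\big|_r\lesssim K^{2}|t-s|^{1/8}\qquad\text{for every }r .
$$
Kolmogorov's criterion for the $C(\mathbb T)$-valued process $v$, with $r$ large, gives the last bound in (17). ∎

Now let $u_0$ be random as in the theorem, and take the $\beta_k$ independent of $u_0$. Denote the solution of (8) and its associated quantities by $u^N,v^N,J^N$. Put
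$$
\Theta_N=\sup_t\|Du^N\|^p+\sup_tS(u^N)^{pq}+\|J^N\|_{L^2(Q_T)}^p+\|\Delta u^N\|_{L^2(Q_T)}^{2pq}.
$$
Apply Proposition 4 conditionally on $u_0$. Since $\mathbb EK^p\lesssim\mathcal K$, we obtain
$$
\mathbb E\,\Theta_N\lesssim\mathcal K,\qquad \mathbb E\|v^N\|_{C^{\gamma/4,\gamma}(Q_T)}^{p/2}\le C_\gamma\mathcal K .
\tag{19}
$$

## 5. Proof of the theorem

**Step 1: Compactness.** By (19) and the Arzelà–Ascoli theorem, the laws of $(v^N,(\beta_k)_k)$ are tight on the Polish space $C(Q_T)\times C([0,T])^{\mathbb Z}$. By the Prokhorov and Skorokhod theorems, along a subsequence there are copies $(v^N,\beta^N)$, defined on one probability space, which converge almost surely to some $(u,\beta)$. We keep the notation for the grid quantities computed from $v^N$.

Almost surely, $u\ge0$, and $u^N$ and $(u^N)^+$ converge uniformly to $u$. The initial value $u(0)$ has the law of $u_0$, because the interpolants of $\bar u_0$ converge uniformly to $u_0$. Fatou's lemma gives (5).

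The increments of $\beta^N$ after time $t$ are independent of $(v^N,\beta^N)|_{[0,t]}$, and this property passes to limits in law. So the $\beta_k$ are independent Brownian motions for the filtration generated by $(u,\beta)$. They remain so for its usual augmentation, which we take as our filtration.

Itô integrals of continuous adapted processes are limits in probability of Riemann sums. Hence (9) also holds for the copies, each in its own filtration. For $\varphi\in C^\infty(\mathbb T)$ it gives
$$
\langle u^N(t)-u^N(0),\varphi\rangle=-\int_0^t\langle\Phi^N,D\varphi\rangle\,ds-\sum_{|k|\le N}\int_0^t\langle\bar\sigma_kf,D\varphi\rangle\,d\beta_k^N .
\tag{20}
$$

**Step 2: The estimates and the drift.** By Fatou's lemma, $\mathbb E\liminf_N\Theta_N\lesssim\mathcal K$. Fix an $\omega$ at which this lower limit is finite and the convergence of Step 1 holds. Pass to a subsequence, depending on $\omega$, along which $\Theta_N$ tends to its lower limit and $J^N$ converges weakly in $L^2(Q_T)$ to some $J^\infty$.

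Difference quotients of $u^N$ converge in distributions to the corresponding derivatives of $u$. The bound on $\Theta_N$ therefore gives
$$
Du^N(t)\rightharpoonup\partial_xu(t)\ \text{ in }L^2(\mathbb T)\text{ for every }t,\qquad \Delta u^N\rightharpoonup\partial_x^2u\ \text{ in }L^2(Q_T).
$$
By Fatou's lemma, $S(u(t))\le\liminf S(u^N(t))<\infty$ for every $t$. In particular the relatively open set $\{u>0\}$ has full measure in $Q_T$.

We have $\sqrt m\to u^{n/2}$ uniformly. On compact subsets of $\{u>0\}$ it follows that $D\Delta u^N=J^N/\sqrt m$ converges weakly in $L^2$ to $u^{-n/2}J^\infty$. Hence
$$
\partial_x^3u\in L^2_{\rm loc}(\{u>0\}),\qquad J^\infty=1_{\{u>0\}}u^{n/2}\partial_x^3u .
$$
By Fubini's theorem, $u(t)\in H^3_{\rm loc}(\{u(t)>0\})$ for almost every $t$. The third derivative is an almost-everywhere limit of difference quotients of $u$, so it is jointly measurable in $(\omega,t,x)$.

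By lower semicontinuity, the random variable in (4) is at most $\liminf_N\Theta_N$. This proves (4) and property 2 of a solution. Since $u$ is continuous on $Q_T$ and bounded in $H^1$, it is weakly continuous in $H^1$.

We stay with the same $\omega$ and subsequence. For fixed $k$ we have $\bar\sigma_kf\to\sigma_kF(u)$ uniformly, and $X_k$ is bounded in $L^2(Q_T)$ by (12). So $X_k$ and $X_k^+$ both converge weakly to $\partial_x(\sigma_kF(u))$. By (6) and continuity on $[0,\infty)^2$, both $f_1$ and $f_2$ converge uniformly to $\frac12F'(u)$. Therefore
$$
\bar\sigma_kY_k\rightharpoonup\sigma_kF'(u)\,\partial_x(\sigma_kF(u))\quad\text{in }L^2(Q_T).
$$
By (12), these terms have norm at most $C(\omega)s_k^2$, so we may sum over $k$. We conclude that
$$
\Phi^N\rightharpoonup\Phi\quad\text{in }L^2(Q_T)
\tag{21}
$$
along the $\omega$-dependent subsequence. This step applies equally if we start from any deterministic subsequence of the one in Step 1.

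**Step 3: The equation.** Fix $\varphi$ and $t$, and put
$$
g_k^N=1_{\{|k|\le N\}}\langle\bar\sigma_kf,D\varphi\rangle,\qquad g_k=\langle\sigma_kF(u),\varphi'\rangle .
$$
By (2) and uniform convergence, $g^N\to g$ almost surely in $C([0,T];\ell^2)$. This implies
$$
\int_0^tg^N\cdot d\beta^N\to\int_0^tg\cdot d\beta\quad\text{in probability}.
\tag{22}
$$
We recall the standard argument. Let $\pi_\ell$ discard the modes $|k|>\ell$ and freeze time at the left endpoints of a partition of mesh $T/\ell$. For fixed $\ell$, the finite sums $\int_0^t\pi_\ell g^N\cdot d\beta^N$ converge almost surely to $\int_0^t\pi_\ell g\cdot d\beta$. Moreover, almost surely,
$$
\lim_{N\to\infty}\sup_s\|g^N-\pi_\ell g^N\|_{\ell^2}=\sup_s\|g-\pi_\ell g\|_{\ell^2},
$$
and the right-hand side tends to $0$ as $\ell\to\infty$. The two remainders are then controlled by the inequality
$$
\mathbb P\Big(\Big|\int_0^t\eta\cdot d\beta\Big|>\varepsilon\Big)\le\frac\delta{\varepsilon^2}+\mathbb P\Big(\int_0^t\|\eta\|_{\ell^2}^2\,ds>\delta\Big),
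$$
which follows from stopping and the Itô isometry. This proves (22).

Choose a deterministic subsequence along which (22) holds almost surely, and apply Step 2 to it. For almost every $\omega$ we obtain a further subsequence along which (21) holds as well. Since $D\varphi\to\varphi'$ uniformly, every term of (20) converges along it to the corresponding term of (3).

Thus (3) holds almost surely for each $t$, and by continuity for all $t$ simultaneously. Taking $\varphi=1$ shows that the mean of $u$ is conserved. Property 1 then follows from (4) and Poincaré's inequality, since $p\ge2$ and $2pq\ge2$. The theorem is proved. ∎
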